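\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathfrak{F}^+}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Earthquake theorem for cluster algebras with a DT transformation]{Earthquake theorem for cluster algebras\\ with a Donaldson--Thomas transformation}
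\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asaka, Ishibashi and Kano proved an analogue of Thurston's earthquake theorem for cluster algebras of finite type. We extend it to every skew-symmetrizable mutation class with a cluster Donaldson--Thomas transformation, including the wild ones, whose Fock--Goncharov fan is not dense. Using theta functions, we define an earthquake along every real tropical point. From a \emph{balanced} base point, these earthquakes give a volume-preserving homeomorphism from the tropical points onto all the positive real points. The balanced points form a non-empty open set, invariant under the cluster modular group, and they are exactly the points at which the infinitesimal earthquake theorem holds. If the fan is dense, every point is balanced. We also give a class of rank four with no equivariant earthquake theorem valid at all base points.
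\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Earthquakes on surfaces and on cluster manifolds}
By Thurston's earthquake theorem \cite{Thu,Ker83}, one passes from a given hyperbolic structure on a closed surface to any other by a left earthquake along exactly one measured lamination. Bonsante--Krasnov--Schlenker \cite{BKS} extended this to enhanced Teichm\"uller spaces. There, the hyperbolic structures and the laminations are the positive real points and the real tropical points of one cluster variety. Both spaces are defined for any mutation class $\bs$ of seeds \cite{FG}. We write
\[
\X:=\X_\bs(\R_{>0}),\qquad \T:=\X_\bs(\R^{\mathrm{trop}}),
\]
and let $\Gamma_\bs$ be the cluster modular group.

Each seed $v$ gives coordinates $X^{(v)}$ on $\X$, coordinates $x^{(v)}$ on $\T$, and a cone $\cC^+_{(v)}=\{x^{(v)}\ge0\}$. These cones and their faces form the Fock--Goncharov fan $\fF_\bs$. Asaka--Ishibashi--Kano \cite{AIK} defined the \emph{cluster pre-earthquake map} $E_\pre:\X\times|\fF_\bs|\to\X$ by
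\[
\log X^{(v)}(E_\pre(g,L))=\log X^{(v)}(g)+x^{(v)}(L),\qquad L\in\cC^+_{(v)}.
\]
Their main theorem says that in finite type, where $|\fF_\bs|=\T$, this map is $\Gamma_\bs$-equivariant and $E_\pre(g,-)$ is a homeomorphism for every $g$. They raised the problem of extending $E_\pre$ equivariantly to all of $\T$ for other classes. Outside finite mutation type the fan is not dense (see \cite{Yur}), so an extension cannot be obtained by continuity.

\subsection{Cluster earthquake maps outside the fan}
We consider the classes that admit a \emph{cluster Donaldson--Thomas (DT) transformation}, or equivalently a reddening sequence. They include all acyclic classes and, with few exceptions, the classes of Fock--Goncharov's higher Teichm\"uller spaces; see \cite{GS} and the list in \cite[Section 1.1]{Ish}.

For such a class, each integral point $m\in\T$ has a theta function \cite{GHKK}, with an $F$-polynomial $F_m$. In the chart $y=\log X^{(v)}$, define a vector field on $\X$ by
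\[
V_m=x^{(v)}(m)-B\,\nabla_y\log F_m,
\]
where $B$ is the skew-symmetrized exchange matrix and $F_m$ is evaluated at $(e^{-y_i})_i$. This field does not depend on $v$, and for $m$ in the fan it generates the pre-earthquake along $m$. We call $g\in\X$ \emph{balanced} if the vectors $V_m(g)$ do not all lie in a closed half-space of $T_g\X$. Finitely many $F$-polynomials suffice to certify that a point is balanced. Let $\X^\circ$ be the set of balanced points.

\begin{thm}[Earthquake theorem: Proposition \ref{prop:balanced} and Theorems \ref{thm:construction}, \ref{thm:homeo}, \ref{thm:dense}]\label{intro:main}
Let $\bs$ be a skew-symmetrizable mutation class with a cluster DT transformation. Then $\X^\circ$ is non-empty, open, connected and $\Gamma_\bs$-invariant, and the following hold.
\begin{enumerate}
\item For every $L\in\T$, the limit $V_L=\lim V_{m_k}/k$, where $m_k/k\to L$, exists on $\X^\circ$. The integral curve of $V_L$ through $g\in\X^\circ$ continues to a real-analytic curve $\R\to\X$. Its value at time one defines a continuous $\Gamma_\bs$-equivariant map
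\[
E:\X^\circ\times\T\to\X,
\]
which agrees with $E_\pre$ on $\X^\circ\times|\fF_\bs|$.
\item For every $g\in\X^\circ$, the map $E(g,-):\T\to\X$ is a homeomorphism onto the whole of $\X$. It is locally bi-Lipschitz and preserves volume.
\item If $|\fF_\bs|$ is dense in $\T$, then $\X^\circ=\X$.
\end{enumerate}
\end{thm}

A class with dense fan always has a cluster DT transformation, so (3) shows that the theorem contains that of \cite{AIK}. By Yurikusa's classification \cite[Theorem 1.1]{Yur}, (3) covers every indecomposable class of finite mutation type, apart from wild rank two, once-punctured closed orbifolds and $X_7$. The main point, however, is that (1) and (2) need no density.

The proof attaches a chart $\Phi^Q$ to every generic point $Q$ of the cluster scattering diagram, inside or outside the fan, and the earthquake along $Q$ is a translation in this chart. This is modeled on the shear coordinates of Thurston and Bonahon \cite{Bon}, and the fields $V_m$ are modeled on Wolpert's duality between twists and lengths \cite{Wol}. The chart is defined by formal series, and the main task is to show that they converge, uniformly in $Q$, over the balanced points. We also use the convexity of logarithms of positive Laurent polynomials, as Ishibashi \cite{Ish} did in his version of Kerckhoff's argument. The set $\X^\circ$ is an analogue of the union of Kerckhoff's lines of minima \cite{Ker92}.

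\subsection{An application and two limitations}
The infinitesimal form of the theorem singles out the balanced points.

\begin{thm}[Theorem \ref{thm:tangent} and Corollary \ref{cor:finite}]
Let $\bs$ be as in Theorem \ref{intro:main}. A point $g$ is balanced if and only if all the limits $V_L(g)$ exist and $L\mapsto V_L(g)$ is a homeomorphism $\T\to T_g\X$. Every finite subgroup of $\Gamma_\bs$ fixes a balanced point, and its actions on $\T$ and on $\X$ are topologically conjugate to the same linear action.
\end{thm}

One would like an earthquake theorem for all classes and all base points. Two things stand in the way. First, unbalanced points already occur in wild rank two (Proposition \ref{prop:ranktwo}). Second, that statement is false, however earthquakes are defined.

\begin{thm}[Proposition \ref{prop:painleve}]
There is a mutation class of rank four with no $\Gamma_\bs$-equivariant map $\X\times\T\to\X$ that is continuous and injective on $\{g\}\times\T$ for every $g$.
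\end{thm}

\subsection{Open questions}
We do not decide whether, for a class with a cluster DT transformation, $E_\pre(g,-)$ extends to a homeomorphism by some other rule at the unbalanced points $g$. Classes without such a transformation, for example $X_7$, are also not covered by Theorem \ref{intro:main}.

\subsection*{Organization of the paper}
Section \ref{sec:cluster} recalls what we need about theta functions and defines the charts. The earthquake map is constructed and shown to be a homeomorphism in Section \ref{sec:eq}. Section \ref{sec:tangent} treats its derivative. Section \ref{sec:base} contains the dense case and the two examples.

\section{Cluster algebras and theta functions}\label{sec:cluster}

\subsection{Cluster manifolds}
We use the conventions of \cite{AIK}. Under the mutation at $k$ of a seed with exchange matrix $\ve$, we have $X_k'=X_k^{-1}$ and $x_k'=-x_k$, and for $i\ne k$
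\[
X_i'=X_i\big(1+X_k^{-\sgn\ve_{ik}}\big)^{-\ve_{ik}},\qquad
x_i'=x_i-\ve_{ik}\min\{0,-\sgn(\ve_{ik})x_k\}.
\]
\emph{Volume} means Lebesgue measure in $\log X^{(v)}$ or in $x^{(v)}$. It does not depend on $v$.

Fix a seed $v_0$ of rank $n$ with exchange matrix $\ve$. Identify $\X$ with $\R^n$ by $y=\log X^{(v_0)}$, and $\T$ with $\R^n$ by $x^{(v_0)}$. Choose positive integers $d_i$ such that the matrix $B=(\ve_{ij}/d_j)$ is skew-symmetric. Put $u_i=e_i/d_i$. The lattice $\Lambda=\bigoplus_i\Z u_i$ is the set of \emph{integral points} of $\T$. It is preserved by tropical mutations and contains $B\Z^n$.

We write $\one=(1,\dots,1)$ and $[t]_+=\max\{t,0\}$. Inequalities between vectors are componentwise, and $\ll$ is coefficientwise inequality of power series.

The class $\bs$ \emph{admits a cluster DT transformation} if the negative orthant is a cone of $\fF_\bs$. This does not depend on $v_0$ \cite{Mul,GS}. We assume it throughout, except in Proposition \ref{prop:painleve}.

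\subsection{Theta functions}
Consider the cluster scattering diagram of \cite{GHKK} for $-\ve$ with principal coefficients, projected to $\R^n$. Its cluster chambers are the maximal cones of $\fF_\bs$, and its walls lie in hyperplanes $c^\perp$ with $0\ne c\in\N^n$. Call $Q\in\R^n$ \emph{generic} if $\pair{\alpha}{Q}\neq0$ for all $0\ne\alpha\in\Z^n$.

Write the initial cluster variables as $e^{a_i/d_i}$ and the variables $\hat y_i$ as $e^{-z_i}$. Thus $z=z_0+Ba$, where $z_0$ records the coefficients. For $m\in\Lambda$ and generic $Q$, the theta function expanded at $Q$ is
\[
\vartheta^Q_m=e^{\pair{m}{a}}F^Q_m(z),\qquad F_m^Q(z)=\sum_{\alpha\in\N^n}c^Q_{m,\alpha}e^{-\pair{\alpha}{z}}.
\]
Put $f^Q_m=\log F^Q_m$. We omit $Q$ when it lies in the positive orthant. The following facts are from \cite{GHKK}; see also the exposition in \cite{RS}.

\begin{enumerate}
\item[(T1)] (Theorems 1.13 and 3.5.) We have $c^Q_{m,\alpha}\in\N$ and $c^Q_{m,0}=1$. Crossing a wall in $c^\perp$ acts by a substitution $a\mapsto a+\psi c$, where $\psi$ is a power series in $e^{-\pair cz}$ without constant term. The expansions of $\vartheta_m$ at two points are related by the path-ordered product of these substitutions. In particular, the terms of $F^Q_m$ of degree at most $h$ depend only on the signs of $\pair cQ$ for $c\in\N^n$ of degree at most $h$.

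\item[(T2)] (Corollary 3.9, Theorem 0.3 and Proposition 7.1.) If $m$ and $Q$ lie in the same maximal cone of $\fF_\bs$, then $F^Q_m=1$, and $\vartheta_m$ is a cluster monomial. If $Q\in|\fF_\bs|$, then $F^Q_m$ is a polynomial for every $m\in\Lambda$. The latter uses that all $\pm u_i$ lie in the fan.

\item[(T3)] (Proposition 6.4.) For $M,m\in\Lambda$,
\[
F_M(z)F_m(z)=\sum_{\alpha}\gamma_\alpha\, e^{-\pair{\alpha}{z}}F_{M+m+B\alpha}(z),
\]
where $\gamma_\alpha\in\N$ is a weighted count of pairs of broken lines for $M$ and $m$ that end near $M+m+B\alpha$. Keeping only the pairs whose first line is straight gives $\gamma_\alpha\ge c^{Q}_{m,\alpha}$ for generic $Q$ close enough to $M+m+B\alpha$. In particular $F_{M+m}\ll F_MF_m$.

\item[(T4)] (Proposition 3.6.) Let $v'$ be the mutation of $v_0$ at $k$, and let primes denote the objects defined from $v'$. Define a linear map $C$ by $(Cx)_k=-x_k$ and $(Cx)_i=x_i+[-\ve_{ik}]_+x_k$ for $i\neq k$. Put $s=d_k[m_k]_+$. Then $B'=CBC^\tr$ and $m':=x^{(v')}(m)=C(m+sBe_k)$, and for $Q\in\cC^+_{(v')}$ we have
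\[
F^Q_m(z)=e^{-sz_k}F'_{m'}(Cz).
\]
\end{enumerate}

\subsection{Charts attached to generic points}
Let $U^Q\subset\R^n$ be the set of $z$ at which all the series $F^Q_m$ converge. It is convex and stable under adding non-negative vectors, and each $f_m^Q$ is convex and non-negative on it. Define
\[
\kappa^Q_i=d_if^Q_{u_i},\qquad \bar\kappa^Q_i=d_if^Q_{-u_i},\qquad \Phi^Q(z)=z+B\kappa^Q(z)\qquad(z\in U^Q),
\]
and
\[
\beta_i=d_if_{-u_i},\qquad \tau(y)=y-B\beta(y)\qquad(y\in\R^n).
\]

\begin{lem}\label{lem:charts}
Let $Q$ be generic.
\begin{enumerate}
\item If the $n$ series $F^Q_{u_i}$, or the $n$ series $F^Q_{-u_i}$, converge at $z$, then $z\in U^Q$. On $U^Q$ we have
\begin{gather}
f^Q_m(z)=\pair{m}{\kappa^Q(z)}+f_m(\Phi^Q(z))\qquad(m\in\Lambda),\label{eq:basic}\\
\kappa^Q+\bar\kappa^Q=\beta\circ\Phi^Q,\qquad \tau(\Phi^Q(z))=z-B\bar\kappa^Q(z).\label{eq:bar}
\end{gather}
\item On the interior of $U^Q$, the Jacobian matrices $K=D\kappa^Q$ and $P=D\Phi^Q=I+BK$ satisfy $\det P=1$, $K=K^\tr P$ and $P^{-1}=I-BK^\tr$.
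\item If $Q\in|\fF_\bs|$, then $\Phi^Q$ is a diffeomorphism of $\R^n$. The map $\tau$ is a diffeomorphism with Jacobian $1$.
\item We have $U^Q+\R Q=U^Q$. Along $t\mapsto z+tQ$, the function $\kappa^Q$ is non-decreasing and $\bar\kappa^Q$ is non-increasing.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $F_{u_i}=1$, the path-ordered product from the positive orthant to $Q$ is the substitution $a\mapsto a+\kappa^Q(z)$. Applying it to $\vartheta_m$ gives \eqref{eq:basic} as a formal identity. It expresses $F^Q_m$ as a Laurent polynomial in the $F^Q_{u_i}$, with coefficients in $\N[e^{-z_1},\dots,e^{-z_n}]$. After clearing denominators, and because $1\ll F^Q_{u_i}$, we see that $F^Q_m$ converges and \eqref{eq:basic} holds wherever the $F^Q_{u_i}$ converge. Starting the path in the negative orthant gives convergence wherever the $F^Q_{-u_i}$ converge. Finally, \eqref{eq:bar} follows from \eqref{eq:basic} with $m=-u_i$.

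(2) For one wall, $K$ is a multiple of $cc^\tr$ and $c^\tr Bc=0$, so $\det P=1$ and $K=K^\tr P$. For a composition we have $K=K_2+K_1P_2$ and $P=P_1P_2$. Using $P_2^\tr=I-K_2^\tr B$, we get
\[
K^\tr P=K_2^\tr P_1P_2+P_2^\tr K_1P_2=K_2^\tr P_2+K_1P_2=K.
\]
So both identities hold formally. They then hold for large $z$, and by analyticity on the whole interior of $U^Q$. They give $(I-BK^\tr)P=I$.

(3) Let $m_1,\dots,m_n\in\Lambda$ span the cone containing $Q$, and define $\lambda:\R^n\to\R^n$ by $\pair{m_j}{\lambda}=f_{m_j}$. By (T2) and \eqref{eq:basic}, $\kappa^Q=-\lambda\circ\Phi^Q$. So $y\mapsto y+B\lambda(y)$ is a left inverse of $\Phi^Q$. Since $\Phi^Q$ is open and both maps are analytic, it is also a right inverse. For the negative orthant this inverse is $\tau$.

(4) Work modulo terms of high degree, and join the positive orthant to $Q$ by a path $Q+sw$, $s\ge0$, with $w>0$ general. Each wall that it crosses has $\pair cQ<0$. So all exponents $\alpha$ of $F^Q_{u_i}$ satisfy $\pair\alpha Q\le0$. Similarly, all exponents of $F^Q_{-u_i}$ satisfy $\pair\alpha Q\ge0$. Now use (1).
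\end{proof}

\section{Cluster earthquake maps}\label{sec:eq}

\subsection{Balanced points}
For $m\in\Lambda$, define the vector field
\[
V_m(y)=m-B\nabla f_m(y).
\]
Note that $V_m(y)$ is the gradient at $a=0$ of the convex function $\pair ma+f_m(y+Ba)$, and that $V_{u_i}=u_i$.

\begin{lem}\label{lem:intrinsic}
The field $V_m$ does not depend on $v_0$. Hence $\sigma_*V_m=V_{\sigma(m)}$ for $\sigma\in\Gamma_\bs$. If $m\in\cC^+_{(v)}$, then $V_m$ is the constant field $x^{(v)}(m)$ in the chart $\log X^{(v)}$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:basic} gives $\nabla f^Q_m=\nabla f_m+K^\tr V_m$, where $\nabla f_m$ and $V_m$ are evaluated at $\Phi^Q(z)$. By Lemma \ref{lem:charts}(2), $m-B\nabla f^Q_m=P^{-1}V_m$. So $m-B\nabla f_m^Q$ is the expression of $V_m$ in the coordinates $z$.

Take $Q$ as in (T4). Then $\kappa^Q=d_k\log(1+e^{-z_k})e_k$, and the mutation rule reads $\log X^{(v')}=Cz$. By (T4),
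\[
C(m-B\nabla f^Q_m)=C(m+sBe_k)-CBC^\tr\nabla f'_{m'}=m'-B'\nabla f'_{m'}.
\]
This proves the first two assertions. For the last one, take $v_0=v$ and use (T2).
\end{proof}

\begin{dfn}
A point $y\in\X$ is \emph{balanced} if the vectors $V_m(y)$, $m\in\Lambda$, do not all lie in a closed half-space bounded by a hyperplane through $0$. Equivalently, some finite sum of them has only negative coordinates. The set of balanced points is denoted by $\X^\circ$.
\end{dfn}

\begin{prop}\label{prop:balanced}
The set $\X^\circ$ is open, connected and $\Gamma_\bs$-invariant. For each seed $v$, it contains every point at which all $X_i^{(v)}$ are large enough. Every finite subgroup $G\subset\Gamma_\bs$ fixes a point of $\X^\circ$.
\end{prop}

\begin{proof}
Openness and invariance are clear. As all $y_i\to+\infty$, we have $V_{\pm u_i}(y)\to\pm u_i$, which gives the second assertion.

Take $y\in\R^n$ and finitely supported weights $t_m\ge0$ with all $t_{\pm u_i}>0$. The function
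\[
W(a)=\sum_mt_me^{\pair ma}F_m(y+Ba)
\]
is strictly convex and proper. At its minimum $a$, the equation $\nabla W=0$ is a positive linear relation among the $V_m(y+Ba)$ that involves every $V_{u_i}$. So $y+Ba$ is balanced. Every balanced $y$ arises in this way with $a=0$. The minimum moves continuously along any segment in the convex set of parameters $(t,y)$, so $\X^\circ$ is connected.

The last assertion follows the argument of \cite{Ish}. The group $G$ acts on the positive part of the cluster $\mathcal A$-variety and permutes the cluster variables, and the ensemble map $a\mapsto Ba$ is equivariant. Take $y=0$, and let $W$ be the sum of the $G$-translates of the cluster variables $\vartheta_{\pm u_i}$. Its minimum $a$ is fixed by $G$, and hence so is the balanced point $Ba$.
\end{proof}

\subsection{Length functions}
By (T3), $f_m(y)$ is subadditive in $m$. In particular $0\le f_m(y)\le\sum_i[-m_i]_+\beta_i(y)$, and $\deg F_m=O(|m|)$. So $f_m(y)$ is Lipschitz in $m$, locally uniformly in $y$. By Fekete's lemma and approximation by rational points, the limit
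\[
\ell_L(y)=\lim_{k\to\infty}\frac{f_{m_k}(y)}{k}\qquad(m_k\in\Lambda,\ m_k/k\to L)
\]
exists for every $L\in\R^n$ and does not depend on the sequence. It is jointly continuous, sublinear in $L$, and convex and globally Lipschitz in $y$. Moreover $\ell_m\le f_m$ for $m\in\Lambda$.

The next proposition inverts the charts by differentiating $\ell$ in the variable $L$.

\begin{prop}\label{prop:inverse}
Let $y\in\X^\circ$ and let $Q$ be generic. There is exactly one $z\in U^Q$ with $\Phi^Q(z)=y$; we denote it by $\Psi^Q(y)$. The function $L\mapsto\ell_L(y)$ is differentiable at $Q$, with gradient $\lambda^Q(y):=-\kappa^Q(\Psi^Q(y))$. In particular $\ell_Q=\pair{Q}{\lambda^Q}$ on $\X^\circ$.
\end{prop}

\begin{proof}
Call $\lambda\in\R^n$ \emph{admissible} if $y+B\lambda\in U^Q$ and
\begin{equation}\label{eq:adm}
\pair m\lambda+f^Q_m(y+B\lambda)\le f_m(y)\qquad\text{for all }m\in\Lambda.
\end{equation}

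\emph{Step 1: every subgradient $\lambda$ of $L\mapsto\ell_L(y)$ at $Q$ is admissible.}
By sublinearity, $\pair Q\lambda=\ell_Q(y)$ and $\pair M\lambda\le f_M(y)$ for all $M\in\Lambda$.

Fix $m$ and $h$, and let $G$ be the part of $F^Q_m$ of degree at most $h$. Let $O$ be the open cone of points that lie on the same side as $Q$ of every $c^\perp$ with $0\neq c\in\N^n$ of degree at most $h$. If $M+m+B\alpha\in O$ for all $\alpha$ of degree at most $h$, then (T1) and (T3) give
\[
F_M(y)F_m(y)\ge\sum_{\deg\alpha\le h}c^Q_{m,\alpha}e^{-\pair\alpha y}F_{M+m+B\alpha}(y).
\]
Choose $M_k\in\Lambda$ with $M_k/k\to Q$, and put $N=\lfloor\eta k\rfloor$. If $\eta>0$ is small and $k$ is large, we can iterate this inequality $N$ times from $M_k$ without leaving $O$. Then bound each resulting $F_M(y)$ from below by $e^{\pair M\lambda}$. Since $\pair{B\alpha}{\lambda}=-\pair{\alpha}{B\lambda}$, we obtain
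\[
F_{M_k}(y)F_m(y)^N\ge e^{\pair{M_k+Nm}{\lambda}}\,G(y+B\lambda)^N.
\]
Take logarithms, divide by $k$ and let $k\to\infty$. The terms $\ell_Q(y)$ and $\pair Q\lambda$ cancel, leaving $f_m(y)\ge\pair m\lambda+\log G(y+B\lambda)$. Now let $h\to\infty$.

\emph{Step 2: $\lambda$ is admissible if and only if $\lambda=-\kappa^Q(z)$ for some $z$ with $\Phi^Q(z)=y$.}
For such a $z$ we have $z=y+B\lambda$, and \eqref{eq:adm} is an equality by \eqref{eq:basic}.

Conversely, let $\lambda$ be admissible. Put $z=y+B\lambda$ and $a=\lambda+\kappa^Q(z)$, so that $\Phi^Q(z)=y+Ba$. By \eqref{eq:basic}, the inequality \eqref{eq:adm} says that $\pair ma+f_m(y+Ba)\le f_m(y)$. By convexity, $\pair{a}{V_m(y)}\le0$ for all $m$. Since $y$ is balanced, $a=0$.

\emph{Step 3: there is only one admissible $\lambda$.}
The admissible set is convex, and on it $\kappa^Q(y+B\lambda)=-\lambda$ is affine. By the equality case of the Cauchy--Schwarz inequality, the logarithm of a series with non-negative coefficients and constant term $1$ is affine on a segment only if it is constant there. So the admissible set has at most one point.

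A finite convex function has a subgradient at each point, and is differentiable where the subgradient is unique. The three steps therefore prove the proposition.
\end{proof}

\subsection{Uniform convergence}
So far, $\Psi^Q(y)$ could lie on the boundary of $U^Q$. We now exclude this, with a margin independent of $Q$.

\begin{prop}\label{prop:margin}
For each compact $\Omega\subset\X^\circ$ there is $\rho>0$ such that
\[
F^Q_{u_i}(z-\rho\one)\le2F^Q_{u_i}(z)\qquad(1\le i\le n)
\]
for all generic $Q$ and all $z\in U^Q$ with $\Phi^Q(z)\in\Omega$.
\end{prop}

\begin{proof}
It suffices to prove this with $\Omega$ replaced by a small open ball $O$ about a balanced point. Choose $m_1,\dots,m_p\in\Lambda$ and $b>0$ such that all coordinates of $V=\sum_jV_{m_j}$ are at most $-b$ on $O$. Put $m=\sum_jm_j$, $f=\sum_jf_{m_j}$ and $G=\prod_jF^Q_{m_j}$.

Suppose first that $z$ is interior to $U^Q$, and let $y=\Phi^Q(z)\in O$. The Taylor series in $t$
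\[
\Delta_i(t)=F^Q_{u_i}(z-t\one)/F^Q_{u_i}(z)-1
\]
have non-negative coefficients and no constant term. By \eqref{eq:basic},
\begin{equation}\label{eq:R}
G(z-t\one)/G(z)=R_y(t,\Delta(t)),
\end{equation}
where
\[
R_y(t,\Delta)=\exp\big(\pair m\delta+f(y-t\one+B\delta)-f(y)\big),\qquad\delta_i=d_i\log(1+\Delta_i).
\]
The function $R_y$ does not depend on $Q$, and it is holomorphic and bounded near $0$, uniformly in $y\in O$. We have $R_y(0)=1$, and $\partial R_y/\partial\Delta_i$ at $0$ is $d_i$ times the $i$-th coordinate of $V(y)$, hence at most $-b$.

The left side of \eqref{eq:R} has non-negative Taylor coefficients. Move the terms of $R_y$ that are linear in $\Delta$ to the left, and bound the remaining terms by Cauchy's estimates. For $S=\sum_i\Delta_i$ this gives
\[
S\ll At+\frac{A(t+S)^2}{1-A(t+S)},
\]
with a constant $A$ depending only on $O$. Let $S^*$ be the solution of the corresponding equation with $S^*(0)=0$. It converges near $0$ by the implicit function theorem. The coefficient of $t^N$ on the right involves only lower coefficients of $S$, so $S\ll S^*$ by induction.

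Choose $\rho>0$ so small that $S^*$ converges at $\rho$ with $S^*(\rho)\le1$. Since all terms are non-negative, the Taylor series of $F^Q_{u_i}(z-t\one)$ at $t=\rho$ has the same sum as the series $F^Q_{u_i}(z-\rho\one)$. This proves the inequality for interior $z$. In general, apply it to $z+\eta\one$ and let $\eta\downarrow0$, using monotone convergence.
\end{proof}

\begin{cor}\label{cor:uniform}
Let $\Omega\subset\X^\circ$ be compact and let $R>0$. There are $A,r>0$ with the following property. Let $Q$ be generic, $y\in\Omega$, $t\in\R$ with $|tQ|\le R$, and $z=\Psi^Q(y)+tQ$. Then $|z|\le A$, and $\kappa^Q$ is holomorphic and bounded by $A$ on the complex ball of radius $1/A$ about $z$. Moreover, $\Phi^Q$ has a holomorphic inverse branch with values in this ball, defined on the complex ball of radius $r$ about $\Phi^Q(z)$ and sending the center to $z$.
\end{cor}

\begin{proof}
Here ``bounded'' means bounded independently of $Q,y,t$. By \eqref{eq:bar}, $0\le\kappa^Q(\Psi^Q(y))\le\beta(y)$, so $\Psi^Q(y)$ is bounded. Put $w=\Psi^Q(y)-\rho\one$. By Proposition \ref{prop:margin}, $\kappa^Q(w)$ is bounded, and hence so are $\Phi^Q(w)$ and $\bar\kappa^Q(w)$.

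We claim that $\kappa^Q(w+tQ)$ is bounded. For $t\le0$ this is Lemma \ref{lem:charts}(4). For $t\ge0$, that lemma bounds $\bar\kappa^Q(w+tQ)$. By \eqref{eq:bar}, this bounds $\tau(\Phi^Q(w+tQ))$, hence $\Phi^Q(w+tQ)$, and hence $\kappa^Q(w+tQ)$.

Therefore the $F^Q_{u_i}$ are bounded on the complex polydisc of radius $\rho$ about $z$, and they are at least $1$ at its center. So $\kappa^Q$ is holomorphic and bounded on a ball of fixed radius. Since $\det D\Phi^Q=1$, the matrix $(D\Phi^Q)^{-1}$ is bounded as well, and the inverse function theorem applies with uniform constants.
\end{proof}

Let $\Psi$ be such an inverse branch, and put $\lambda=-\kappa^Q\circ\Psi$. Then $D\lambda=-KP^{-1}=-K^\tr$ by Lemma \ref{lem:charts}(2). Hence, for every constant vector $\xi$,
\begin{equation}\label{eq:field}
\xi-B\nabla\pair{\xi}{\lambda}=(D\Phi^Q\circ\Psi)\,\xi.
\end{equation}
For $t=0$, the uniqueness in Proposition \ref{prop:inverse} shows that $\Psi=\Psi^Q$ and $\lambda=\lambda^Q$ at real points near $y$.

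\subsection{Construction of the earthquake map}

\begin{thm}\label{thm:construction}
For $L\in\T$, the limit $V_L=\lim V_{m_k}/k$, where $m_k\in\Lambda$ and $m_k/k\to L$, exists on $\X^\circ$. It is real-analytic in $y$ and continuous in $(y,L)$. The integral curve of $V_L$ through $y\in\X^\circ$ continues to a real-analytic curve $\gamma_{y,L}:\R\to\X$. The map
\[
E:\X^\circ\times\T\to\X,\qquad E(y,L)=\gamma_{y,L}(1),
\]
is continuous and $\Gamma_\bs$-equivariant, and it agrees with $E_\pre$ on $\X^\circ\times|\fF_\bs|$. For generic $Q$,
\begin{equation}\label{eq:curve}
\gamma_{y,Q}(t)=\Phi^Q(\Psi^Q(y)+tQ).
\end{equation}
\end{thm}

\begin{proof}
Fix $y_0\in\X^\circ$, and let $Q$ range over the generic points of a large ball. By Corollary \ref{cor:uniform}, the functions $\ell_Q=\pair{Q}{\lambda^Q}$ extend to a uniformly bounded family of holomorphic functions on a complex ball about $y_0$. As $Q\to L$, they converge at real points to $\ell_L$. By Vitali's theorem, $\ell_L$ is holomorphic on this ball and depends continuously on $L$. Gradients of converging convex functions converge wherever the limit is differentiable on an open set \cite[Theorem 25.7]{Roc}. So $V_L$ exists on $\X^\circ$ and equals $L-B\nabla\ell_L$.

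By \eqref{eq:field}, $V_Q$ is the image of the constant field $Q$ under $\Phi^Q$. So for small $t$ its integral curves are given by \eqref{eq:curve}. Let $T>0$. By Corollary \ref{cor:uniform}, the right sides of \eqref{eq:curve} form a uniformly bounded family of holomorphic functions of $(y,t)$ on a fixed complex neighborhood of $\{y_0\}\times[-T,T]$. As $Q\to L$, they converge for real $(y,t)$ near $(y_0,0)$ to the local flow of $V_L$. By Vitali's theorem they converge on the whole neighborhood. This gives the continuation $\gamma_{y,L}$, and the same argument shows that it is continuous in $(y,L)$.

Analytic continuation is unique. So equivariance and the agreement with $E_\pre$ follow from Lemma \ref{lem:intrinsic}.
\end{proof}

\subsection{The earthquake theorem}
The charts $\Phi^Q$ jump as $Q$ crosses walls, and the walls can be dense in an open set. Nevertheless, the jumps do not contribute to the derivative of $E$.

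\begin{prop}\label{prop:lipschitz}
Let $y\in\X^\circ$. The map $E(y,-)$ is locally Lipschitz. At each generic $Q$ it is differentiable, with derivative $D\Phi^Q(\Psi^Q(y)+Q)$. In particular its Jacobian is $1$ almost everywhere.
\end{prop}

\begin{proof}
Fix $L$ and write $\gamma_L=\gamma_{y,L}$. Take $r$ from Corollary \ref{cor:uniform} with $R=|L|+1$. Choose $0=t_0<\dots<t_N=1$ such that $\gamma_L([t_j,t_{j+1}])$ stays within $r/8$ of $\gamma_L(t_j)$. Let $O_j$ be the complex ball of radius $r/2$ about $\gamma_L(t_j)$. We consider only generic $Q$ in a ball about $L$ so small that $|\gamma_Q-\gamma_L|<r/8$ on $[0,1]$.

The inverse branch $\Psi^Q_j$ at $\Psi^Q(y)+t_jQ$ is defined on $O_j$. It sends $\gamma_Q(t)$ to $\Psi^Q(y)+tQ$ for $t\in[t_j,t_{j+1}]$. So the uniformly bounded maps $\lambda^Q_j=-\kappa^Q\circ\Psi^Q_j$ are successive analytic continuations of $\lambda^Q$ along the chain $O_0,O_1,\dots$.

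For generic $Q$ and $Q'$, the point $Q_s=(1-s)Q+sQ'$ is generic for all but countably many $s$. At real points near $y$, the vector $\lambda^Q$ is the gradient at $Q$ of a convex function. So there it is continuous in the generic point $Q$, and
\[
\pair{Q'}{\lambda_j^{Q'}}-\pair{Q}{\lambda_j^{Q}}=\int_0^1\pair{Q'-Q}{\lambda_j^{Q_s}}\,ds
\]
holds with $j=0$. By Vitali's theorem and the identity theorem, the continuity and this formula hold on every $O_j$. Put $P^Q_j=D\Phi^Q\circ\Psi^Q_j$. Then \eqref{eq:field} gives
\begin{equation}\label{eq:difference}
P^{Q'}_jQ'-P^Q_jQ=\Big(\int_0^1P^{Q_s}_j\,ds\Big)(Q'-Q).
\end{equation}

On $[t_j,t_{j+1}]$, the curve $\gamma_Q$ is an integral curve of the field $P^Q_jQ$. The matrices $P^Q_j$ and their derivatives are uniformly bounded on compact subsets of $O_j$. So \eqref{eq:difference} and Gronwall's inequality give $|\gamma_{Q'}(1)-\gamma_Q(1)|\le A|Q'-Q|$ for a constant $A$. By continuity, $E(y,-)$ is Lipschitz near $L$.

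Now let $L=Q$ be generic, and let $Q'\to Q$. By \eqref{eq:difference} and continuity, $P^{Q'}_jQ'=P^Q_jQ'+o(|Q'-Q|)$ on compact subsets of $O_j$. The fields $P^Q_jQ'$ have the integral curve $\Phi^Q(\Psi^Q(y)+tQ')$. Gronwall's inequality now gives
\[
E(y,Q')=\Phi^Q(\Psi^Q(y)+Q')+o(|Q'-Q|),
\]
first for generic $Q'$ and then for all $Q'$ by continuity.
\end{proof}

\begin{lem}\label{lem:degree}
Let $e:\R^n\to\R^n$ be locally Lipschitz, with $e-\mathrm{id}$ bounded and $\det De=1$ almost everywhere. Then $e$ is a volume-preserving homeomorphism with locally Lipschitz inverse.
\end{lem}

\begin{proof}
The map $e$ is proper and has degree one. Let $O$ be a ball. For almost every $p\notin e(\partial O)$, the degree $\deg(e,O,p)$ is the number of preimages of $p$ in $O$; see \cite[Chapter 5]{FoGa}. So almost every point has exactly one preimage, and the area formula gives $\operatorname{vol}e^{-1}(S)=\operatorname{vol}S$ for Borel sets $S$.

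Work in a large ball on which $e$ has Lipschitz constant $A$. If $p$ has $N$ preimages, then $N$ disjoint balls of small radius $r$ about them are mapped into one ball of radius $Ar$. So $N\le A^n$, and the fibers are finite.

Choose disjoint closed balls $O_1,\dots,O_N$ centered at the preimages of $p$. By the area formula, $e(O_j)$ meets every neighborhood of $p$ in a set of positive measure. So $\deg(e,O_j,p)\ge1$. These degrees add up to one, and therefore $N=1$. A proper continuous bijection of $\R^n$ is a homeomorphism.

Finally, let $r=|p-p'|$ be small and let $l=|e^{-1}(p)-e^{-1}(p')|$. The preimage of the segment $[p,p']$ is connected, so it contains the centers of at least $l/2r$ disjoint open balls of radius $r$. They are all mapped into a ball of radius $(A+1)r$. Hence $l\le2(A+1)^nr$.
\end{proof}

\begin{thm}\label{thm:homeo}
For every $y\in\X^\circ$, the map $E(y,-):\T\to\X$ is a locally bi-Lipschitz homeomorphism that preserves volume.
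\end{thm}

\begin{proof}
Let $Q$ be generic and $z=\Psi^Q(y)$. By \eqref{eq:bar},
\[
\tau(E(y,Q))=y+Q-B\kappa^Q(z)-B\bar\kappa^Q(z+Q).
\]
By \eqref{eq:bar} and Lemma \ref{lem:charts}(4), both $\kappa^Q(z)$ and $\bar\kappa^Q(z+Q)$ lie between $0$ and $\beta(y)$. So $e=\tau\circ E(y,-)$ is at bounded distance from the identity. By Proposition \ref{prop:lipschitz} and Lemma \ref{lem:charts}(3), Lemma \ref{lem:degree} applies to $e$. Since $\tau$ is a volume-preserving diffeomorphism, the theorem follows.
\end{proof}

\section{Derivatives of cluster earthquake maps}\label{sec:tangent}

\begin{thm}\label{thm:tangent}
A point $y\in\X$ is balanced if and only if the limit $V_L(y)$ exists for every $L$ and $L\mapsto V_L(y)$ is a homeomorphism $\T\to T_y\X$. The map $(y,L)\mapsto V_L(y)$ is a $\Gamma_\bs$-equivariant isomorphism $\X^\circ\times\T\to T\X^\circ$ of topological fiber bundles.
\end{thm}

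\begin{proof}
Let $y$ be balanced. For $t>0$ we have $E(y,tL)=\gamma_{y,L}(t)$, so
\[
V_L(y)=\lim_{t\downarrow0}\frac{E(y,tL)-y}{t}.
\]
Since $E(y,-)$ is bi-Lipschitz near $0$, the limit is a bi-Lipschitz map $\R^n\to\R^n$. Its image is closed, and it is open by invariance of domain. So it is a homeomorphism.

If $y$ is not balanced, then every limit of vectors $V_{m_k}(y)/k$ lies in a fixed closed half-space. So these limits cannot fill $T_y\X$.

The last map is an equivariant continuous bijection between manifolds of equal dimension, and hence a homeomorphism.
\end{proof}

\begin{cor}\label{cor:finite}
For a finite subgroup $G\subset\Gamma_\bs$, the actions of $G$ on $\T$ and on $\X$ are topologically conjugate to the same linear action.
\end{cor}

\begin{proof}
Let $y$ be a balanced point fixed by $G$ (Proposition \ref{prop:balanced}). Then $E(y,-):\T\to\X$ and $L\mapsto V_L(y)\in T_y\X$ are $G$-equivariant homeomorphisms.
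\end{proof}

\section{The choice of base point}\label{sec:base}

\subsection{Dense fans}
The open negative orthant is a chamber of the scattering diagram. If $|\fF_\bs|$ is dense, it meets this orthant, which must then be a cluster chamber. So our standing assumption holds automatically.

Let $\partial\ell_L(y)$ be the subdifferential in $y$, and put $\mathcal V(L,y)=L-B\,\partial\ell_L(y)$. This is a non-empty compact convex set, upper semicontinuous in $(L,y)$. It equals $\{V_L(y)\}$ if $y$ is balanced.

\begin{lem}\label{lem:critical}
Suppose that $\bs$ is indecomposable and that $L\neq0$ lies in the closure of $|\fF_\bs|$. Then $0\notin\mathcal V(L,y)$ for every $y\in\X$.
\end{lem}

\begin{proof}
For generic $Q\in|\fF_\bs|$, the map $\lambda^Q=-\kappa^Q\circ(\Phi^Q)^{-1}$ is defined on all of $\R^n$. By (T2), \eqref{eq:basic} and \eqref{eq:bar}, it satisfies $\ell_Q=\pair Q{\lambda^Q}$ and $0\le-\lambda^Q\le\beta$.

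Let $\Phi^Q(z)=y$. By Lemma \ref{lem:charts}(4), $\kappa^Q(z-tQ)$ is bounded for $t\ge0$. Hence so are $\Phi^Q(z-tQ)-(y-tQ)$ and $\ell_Q(\Phi^Q(z-tQ))$. As $\ell_Q$ is Lipschitz, the convex function $\ell_Q(y-tQ)$ is bounded on $t\ge0$, and so it is non-increasing. Letting $Q\to L$ gives $\ell_L(y-L)\le\ell_L(y)$.

Now suppose that $L=B\nu$ with $\nu\in\partial\ell_L(y)$. Put
\[
H_L(a)=\pair La+\ell_L(y+Ba).
\]
This convex function is minimal at $0$. Also $H_L(-\nu)=\ell_L(y-L)\le H_L(0)$. So its set of minima $S$ contains $0$ and $-\nu$. Let $W$ be the linear span of $S$.

For $Q$ as above, put $\mu^Q(a)=a+\lambda^Q(y+Ba)$. This is a bijection of $\R^n$, with inverse $a\mapsto a+\kappa^Q(y+Ba)$. Its Jacobian is $\det(I+B\,D\lambda^Q)=1$. By \eqref{eq:basic}, $H_L\circ(\mu^Q)^{-1}$ is a limit of convex functions, so $\mu^Q(S)$ is convex.

Take $Q$ in the cone of the seed obtained by mutation at $k$. Then
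\[
\mu^Q(a)=a-d_k\log\big(1+e^{-(y+Ba)_k}\big)e_k.
\]
Suppose that $(Ba)_k\ne0$ for some $a\in S$. By strict convexity of $\log(1+e^{-t})$, the preimage of the midpoint of $\mu^Q(0)$ and $\mu^Q(a)$ is $a/2+se_k$ with $s\ne0$. This point lies in $S$, so $e_k\in W$. Thus $e_k\in W$ whenever $(Bw)_k\neq0$ for some $w\in W$. Since $B\nu\neq0$ and $\bs$ is indecomposable, we get $W=\R^n$.

So $H_L$ is constant on some closed ball $O$. Let $Q\to L$ through generic points of the fan. The sets $\mu^Q(O)$ are uniformly bounded and have the same volume as $O$. But $\pair{Q}{\mu^Q(a)}=H_Q(a)$ converges uniformly on $O$ to a constant. So these sets lie in slabs whose widths tend to zero, a contradiction.
\end{proof}

\begin{thm}\label{thm:dense}
If $|\fF_\bs|$ is dense in $\T$, then every point of $\X$ is balanced.
\end{thm}

\begin{proof}
Theta functions of a decomposable class are products of those of its summands. So we may assume that $\bs$ is indecomposable. The case $n=1$ is trivial, so let $n\ge2$.

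By Lemma \ref{lem:critical}, upper semicontinuity and a partition of unity, there is a continuous map $\zeta:S^{n-1}\times\X\to\R^n\setminus\{0\}$ with $\pair{\zeta(L,y)}{V}>0$ for all $V\in\mathcal V(L,y)$. The degree of $\zeta(-,y)$ does not depend on $y$. At a balanced point, $\zeta(-,y)$ is homotopic to $L\mapsto V_L(y)$, so the degree is $\pm1$ by Theorem \ref{thm:tangent}.

Suppose that $y$ is not balanced. Choose $\xi\ne0$ with $\pair{\xi}{V_m(y)}\ge0$ for all $m$, and put $y'=y+B\xi$. By convexity, $\pair m\xi+f_m(y')\ge f_m(y)$. Passing to the limit, for all $L$ and all $\nu\in\partial\ell_L(y')$ we get
\[
\pair L\xi+\ell_L(y')\ge\ell_L(y)\ge\ell_L(y')-\pair{\nu}{B\xi}.
\]
That is, $\pair{\xi}{V}\ge0$ for all $V\in\mathcal V(L,y')$. So $\zeta(-,y')$ omits the direction $-\xi$ and has degree zero, a contradiction.
\end{proof}

\subsection{Two examples}

\begin{prop}\label{prop:ranktwo}
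If $n=2$ and $\ve_{12}=-\ve_{21}=b\ge3$, then $\X^\circ\ne\X$.
\end{prop}

\begin{proof}
Take $d_1=d_2=1$. The greedy element with denominator vector $(k,k)$ contains the monomials with exponents $k(-1,-1)$, $k(b-1,-1)$ and $k(-1,b-1)$ \cite{LLZ}. By \cite{CGM}, it is the theta function $\vartheta_{kL}$ for a fixed $L\ne0$. So
\[
\pair La+\ell_L(Ba)\ge\max\{-a_1-a_2,\ (b-1)a_1-a_2,\ (b-1)a_2-a_1\}.
\]
For $b\ge3$ the right side is a proper non-negative function, so the left side has a minimum at some $a$. If $Ba$ were balanced, we would have $V_L(Ba)=0$, contrary to Theorem \ref{thm:tangent}.
\end{proof}

The last example is the class whose mutation loops give a $q$-Painlev\'e equation in \cite{BGM}.

\begin{prop}\label{prop:painleve}
Let $\bs$ be the class of the oriented $4$-cycle with double arrows, so that $\ve_{i,i+1}=-\ve_{i+1,i}=2$ for $i\in\Z/4$. There is no $\Gamma_\bs$-equivariant map $E:\X\times\T\to\X$ such that $E(g,-)$ is continuous and injective for every $g$.
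\end{prop}

\begin{proof}
Mutating at $1$ and $3$ replaces $\ve$ by $-\ve$, and the permutation $(1\,2)(3\,4)$ restores it. The resulting $\sigma\in\Gamma_\bs$ acts by
\[
(X_1,X_2,X_3,X_4)\mapsto\Big(X_2\frac{(1+X_1)^2}{(1+X_3^{-1})^2},\ X_1^{-1},\ X_4\frac{(1+X_3)^2}{(1+X_1^{-1})^2},\ X_3^{-1}\Big).
\]
The fixed point equations are $X_2=X_1^{-1}$, $X_4=X_3^{-1}$ and $1+X_1^{-1}=1+X_3^{-1}$. So the fixed set in $\X$ is homeomorphic to a line.

In $\T$ the equations are $x_2=-x_1$, $x_4=-x_3$ and $\min\{0,-x_1\}=\min\{0,-x_3\}$. They hold on a two-dimensional quadrant, where $x_1,x_3\le0$. If $g$ is fixed by $\sigma$, then $E(g,-)$ would map this quadrant continuously and injectively into a line, which is impossible.
\end{proof}

\end{document}
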